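# Uniform gamma-function formula for the Landau-Zener transition in interacting Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an explicit asymptotic formula, free of fitted parameters, for the final transition probability in the Landau-Zener problem with cubic nonlinearity. Its main ingredient is a reciprocal gamma function, which arises as a Stokes constant of the second Painlevé equation. The formula is uniform in the interaction strength, from arbitrarily large negative values through zero up to any fixed fraction of the critical value. It shows that in a slow sweep an arbitrarily weak interaction can cancel the tunneling exactly. At a fixed sweep rate it gives the amplitude and phase of the oscillations observed at large negative interaction, and shows that the transfer is complete for infinitely many interaction strengths.

The Landau-Zener formula [1] ceases to hold when the level energies depend on the populations, as they do in a Bose-Einstein condensate [2, 3]. Below a critical interaction the tunneling in a slow sweep remains exponentially small, with an exponent derived formally by Liu et al. [4]. Ishkhanyan [5] proposed a quintic equation with fitted coefficients for the transition probability. He also observed oscillations at negative interaction, which that equation does not describe, and left them as an open problem. The existence of a scattering operator was established in [6]. Sinitsyn, Sadhasivam and Suzuki [7] derived a prefactor for the exponential law by replacing the mean field with its adiabatic value, and noted that two complex turning points interfere at negative interaction. Their prefactor diverges as the interaction vanishes, and so does not connect with the linear result.

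Here we prove a single formula that covers the linear limit, the nonlinear exponential law, the crossover between them, and the oscillations. We use matching in complex time [8, 9]. The Painlevé Stokes constants that appear were computed by Kapaev [10, 11] by Riemann-Hilbert methods. We obtain them from a recurrence, so the proof does not depend on those results.

The mean-field equations are

$$
\begin{aligned}
i\frac{da_1}{dt}&=U_0e^{-i\delta_0t^2}a_2+(\Lambda_{11}|a_1|^2+\Lambda_{12}|a_2|^2)a_1,\\
i\frac{da_2}{dt}&=U_0e^{i\delta_0t^2}a_1+(\Lambda_{12}|a_1|^2+\Lambda_{22}|a_2|^2)a_2,
\end{aligned}\tag{1}
$$

with $U_0,\delta_0>0$ and $|a_1|^2+|a_2|^2=1$. The population $p=|a_2|^2$ starts from $p(-\infty)=0$, and we seek $P=p(+\infty)$. As in [5], put $\lambda=U_0^2/\delta_0$ and $\Lambda=(\Lambda_{11}-2\Lambda_{12}+\Lambda_{22})/(2\sqrt{\delta_0})$. We also use

$$
h=\frac1{2\lambda},\qquad c=\frac{\Lambda}{2\sqrt\lambda},\qquad \nu=\lambda c,\qquad \tau=\frac{\delta_0t+(\Lambda_{22}-\Lambda_{11})/4}{U_0}.
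$$

The critical interaction is $c=1$. The unit Bloch vector, with $X+iY=2\bar a_1a_2e^{-i\delta_0t^2}$ and $z=2p-1$, obeys

$$
hX_\tau=gY,\qquad hY_\tau=z-gX,\qquad hz_\tau=-Y,\qquad g=\tau+cz.\tag{2}
$$

These equations have the *mirror symmetry* $(\tau,X,Y,z)\to(-\tau,X,Y,-z)$.

To state the result, define in the sector $0<\arg w<\pi/3$, with principal branches extended to the boundary by continuity,

$$
\xi(w)=\int_1^w\frac{\kappa^{3/2}\,dw}{w^3\sqrt{1-w^2}},\qquad \kappa=1-cw^3.\tag{3}
$$

The *turning point* is $w_c=c^{-1/3}$ for $c\ge0$ (infinite at $c=0$) and $w_c=|c|^{-1/3}e^{i\pi/3}$ for $c<0$. Write $\xi_c=\xi(w_c)=-A+iD$ and $\beta=(1-w_c^{-2})^{1/2}$. For $c\ge0$ we have $A=0$. Set

$$
\begin{aligned}
N&=\nu,& K&=1/\beta&&(c\ge0),\\
N&=-\frac{4\lambda A+\arg\beta}{2\pi},& K&=\frac{2A}{\pi|c\beta|}&&(c<0),
\end{aligned}
\qquad\quad
\Phi(N)=\frac{|N/e|^{N}}{\Gamma(1+N)},\tag{4}
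$$

with $\Phi(0)=1$. Finally, let $J=-(1-c)^{1/4}z|_{\tau=0}$.

*Fix any $\lambda_0>0$ and $c_0<1$. As $\lambda+|\Lambda|\to\infty$, uniformly in the region $\lambda\ge\lambda_0$, $c\le c_0$,*

$$
1-P=(1+o(1))\,J^2,\tag{5}
$$

$$
J=\sqrt K\,e^{-2\lambda D}\left[\Phi(N)+o\!\left((1+|N|)^{-1/2}\right)\right].\tag{6}
$$

The envelope of $\Phi$ is of order $(1+|N|)^{-1/2}$, so the error is small relative to the exponentially small quantity being computed.

In the proof, $\lesssim$, $\asymp$ and $O$ involve constants depending only on $\lambda_0$ and $c_0$. It suffices to treat sequences of parameters of two types. In *case I*, $\nu$ has a finite limit, so that $\lambda\to\infty$ and $c\to0$. In *case II*, $|\nu|\to\infty$ and $c$ has a fixed sign.

We first continue the *adiabatic state* into complex time. The point $X=w=\cos\varphi$, $Y=0$, $z=s=\sin\varphi$ is stationary for Eqs. (2) when $\tau=\tan\varphi-c\sin\varphi$. Then $d\tau/d\varphi=\kappa/w^2$, and Eq. (3) reads $d\xi/d\varphi=\kappa^{3/2}/w^3$, with $s=-\sqrt{1-w^2}$ on the side $\varphi<0$.

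The map $\xi(w)$ sends $0<w<1$ to the negative real axis. It sends $w>1$, up to $w_c$ if $c\ge0$, into the positive imaginary axis. For $\alpha=\arg w$ we have $2\alpha-\pi<\arg(1-w^2)<0$. Hence $\arg d\xi$ lies in the following intervals:

$$
\begin{array}{ll}
(\pi/3,\ \pi/2)&\text{on the ray }\alpha=\pi/3,\text{ from }|w|=|w_c|\text{ inward},\\
(5\pi/6,\ \pi)&\text{on the same ray, from }w_c\text{ outward }(c<0),\\
(-\pi/4,\ \pi/4)&\text{on the arc }|w|=|w_c|,\ \alpha\text{ increasing }(c>0),\\
(\pi/2+\alpha/4,\ \pi-3\alpha/4)&\text{on the same arc }(c<0).
\end{array}\tag{7}
$$

Let $\Sigma_1$ and $\Sigma_2$ be the parts of the sector inside and outside the arc. By (7), the boundary of $\Sigma_1$ has a simple image, along which $\operatorname{Re}\xi$ is monotone if $c\ge0$ and $\operatorname{Im}\xi$ is monotone if $c<0$. For $c<0$, $\operatorname{Re}\xi$ is monotone along the boundary of $\Sigma_2$. Also $\xi\sim-1/(2w^2)$ at zero and, for $c<0$, $\xi\propto w^{3/2}$ at infinity. By the boundary correspondence principle, $\xi$ is univalent on $\Sigma_1$, and on $\Sigma_2$ when $c<0$.

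The image of $\Sigma_1$ contains the quadrant $\operatorname{Re}\xi<-A$, $\operatorname{Im}\xi>0$. For $c<0$ the half-strip $-A<\operatorname{Re}\xi<0$, $\operatorname{Im}\xi>0$ is covered by $\Sigma_1$ below the image of the arc and by $\Sigma_2$ above it. By reflection, $\varphi(\xi)$ is odd, real on the real axis, and analytic outside the vertical cuts from $\pm A\pm iD$ to infinity. Moreover, $w\to w_c$ as $\xi\to\xi_c$.

Put $\ell=|c|/(1+|c|^{1/3})$. For $c<0$ the image of the arc has length $\lesssim\ell$, and its middle part contributes $\gtrsim\ell$ to both $A$ and $D$. Adding the contribution of the real $w$-axis gives

$$
D\gtrsim1+|c|^{2/3};\qquad \ell\lesssim A\lesssim(1+|c|)^{3/2}\ \ (c<0);\qquad A\lesssim\ell\ \ (|c|\le1).\tag{8}
$$

We also have

$$
|\xi-\xi_c|\lesssim\frac{|\kappa|^{5/2}}{|w|^2(1+|w|)}\qquad\text{for }|w|\le2|w_c|.\tag{9}
$$

For $|w|\ge|w_c|/2$ this follows by integrating along the segment from $w_c$, using $|\kappa|\asymp|w/w_c-1|$ and $|1-w_c|\gtrsim1+|w_c|$. For smaller $|w|$ one first integrates radially, with $|\kappa|\asymp1$.

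Finally, splitting the following integral at a large fixed $w$ gives, as $c\to0$,

$$
\frac{d\xi_c}{dc}=-\frac{3i}2\int_1^{w_c}\frac{\kappa^{1/2}\,dw}{\sqrt{w^2-1}}=\frac i2\left(\ln\frac c{32}+2\right)+o(1),
$$

where $\ln c=\ln|c|-i\pi$ for $c<0$. Therefore

$$
D=\frac\pi4+\frac c2\left(1+\ln\frac{|c|}{32}\right)+o(c),\qquad A=\frac{\pi|c|}2+o(c)\quad(c<0).\tag{10}
$$

Next we derive an exact *equation for the deviation* from the adiabatic state. With $X+iY=\sqrt{1-z^2}\,e^{i\psi}$, Eqs. (2) become $hz_\tau=H_\psi$, $h\psi_\tau=-H_z$, where $H=\tau z+cz^2/2+\sqrt{1-z^2}\cos\psi$. For $z=s+w^2u$, up to a function of time, $H=w[R-(\kappa u^2+\psi^2)/2]$ with

$$
R=\sqrt{(1-su)^2-u^2}\,\cos\psi-1+su+\frac{u^2+\psi^2}2=\frac{su}2(\psi^2-u^2)+\cdots.\tag{11}
$$

We take $\zeta=\xi/h$ as the time, denote $d/d\zeta$ by a dot, and put

$$
q=w\kappa^{1/4}u,\qquad y=w\kappa^{-1/4}(\psi-\psi_0),\qquad \psi_0=-hw^2/\kappa.
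$$

Since $\dot\varphi=hw^3\kappa^{-3/2}$, direct substitution gives $\dot q=\mathcal H_y$ and $\dot y=-\mathcal H_q$, where

$$
\mathcal H=-\frac{q^2+y^2}2+\left(b-\frac{\dot w}w\right)qy+w\kappa^{-1/4}\dot\psi_0\,q+w^2\kappa^{-1/2}R,\qquad b=\frac{\dot\kappa}{4\kappa}.\tag{12}
$$

All estimates are made in terms of three local scales,

$$
\frac1\sigma=(1+|w|)\left(1+\frac1{|\kappa|}\right)+|\kappa|^{1/2},\qquad m=|w||\kappa|^{1/4}\sigma,\qquad \varepsilon=\frac{h|w|^2}{|\kappa|^{3/2}\sigma}.
$$

For $|u|\le\sigma/4$ and $|\psi|\le|\kappa|^{1/2}\sigma/4$, Eq. (11) gives $|R|\lesssim|su^3|+|u|^4+|\psi|^2\lesssim|\kappa|\sigma^2$. The last term of (12) is thus $O(m^2)$ on a polydisc of radius $m/4$. It vanishes to third order at the centre, which lies at distance $m\varepsilon$ from $q=y=0$.

The quantities $\dot w/w=-hsw^2\kappa^{-3/2}$ and $\dot\kappa/\kappa=3(1-1/\kappa)\dot w/w$ are $O(\varepsilon)$. Hence $m$ and $\varepsilon$ have logarithmic derivatives $O(\varepsilon)$, and $\dot b=O(\varepsilon^2)$. The coefficient of $q$ in (12) is $O(m\varepsilon^2)$. By Cauchy's estimates, as long as $\varepsilon$ and $|x|/m$ are small, the variables $x_\pm=q\pm iy$ obey

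$$
\dot x_\pm=\pm ix_\pm+F_\pm(\zeta,x),\qquad F(\zeta,0)=O(m\varepsilon^2),\qquad \partial_xF=O(\varepsilon+|x|/m).\tag{13}
$$

With $\zeta_c=\xi_c/h$, Eq. (9) and the definition of $\varepsilon$ give

$$
\varepsilon\lesssim|\zeta-\zeta_c|^{-1}\quad(|w|\le2|w_c|),\qquad \varepsilon\lesssim h/\ell\quad(|w|\ge2|w_c|).\tag{14}
$$

In case II, $h/\ell\to0$. On the real axis $\kappa\gtrsim1+|c|w^3$ and $\varepsilon\lesssim hw^2/\kappa$, so in both cases

$$
\sup_{\mathbb R}\varepsilon\to0,\qquad \int_{\mathbb R}\varepsilon^2d\zeta\lesssim h\int_{-\pi/2}^{\pi/2}\frac{w\,d\varphi}{\sqrt\kappa}\lesssim\frac h{\sqrt{1+|c|}}\to0.\tag{15}
$$

We can now construct *slow solutions*. Put $M=D/h$, which tends to infinity by (8). Let $\zeta_1=0$ in case I and $\zeta_1=-A/h$ in case II. For a large constant $\rho_0$ define

$$
\begin{aligned}
\Omega_{\rm in}&=\{\operatorname{Re}\zeta\le\zeta_1,\ \ |\operatorname{Im}\zeta|+\operatorname{Re}\zeta-\zeta_1\le M-\rho_0\},\\
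\Omega_{\rm mid}&=\{|\operatorname{Re}\zeta|\le A/h,\ \ |\operatorname{Im}\zeta|+|\operatorname{Re}\zeta|\le M-\rho_0+A/h\}.
\end{aligned}
$$

The hexagon $\Omega_{\rm mid}$ is used only in case II with $c<0$. In case I we take $\rho_0$ large compared with $\sup|\nu|$. Since then $A/h\lesssim\ell/h\lesssim|\nu|$, the domain $\Omega_{\rm in}$ stays below the image of the arc. Thus $|w|\le|w_c|$ on $\Omega_{\rm in}$ in every case. By (14), $\varepsilon\lesssim1/\rho_0+o(1)$ on both domains.

Consider the equations

$$
x_\pm(\zeta)=\int^\zeta e^{\pm i(\zeta-\zeta')}F_\pm(\zeta',x(\zeta'))\,d\zeta'\tag{16}
$$

along straight paths. In $\Omega_{\rm in}$ the paths come from $\zeta+\infty e^{\mp3\pi i/4}$. In $\Omega_{\rm mid}$ they come from the vertices $\mp i(M-\rho_0+A/h)$. The kernels are bounded by $e^{-|\zeta-\zeta'|/\sqrt2}$, while $m$ and $\varepsilon$ vary slowly. By (13), the right-hand side is a contraction on a ball of analytic functions with the norm $\sup|x|/(m\varepsilon^2)$. We obtain solutions $x^{\rm in}$ and $x^{\rm mid}$, real on the real axis, with

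$$
|x|\lesssim m\varepsilon^2.\tag{17}
$$

Let $x^{\rm out}$ be the mirror image of $x^{\rm in}$ under $(\zeta,q,y)\to(-\zeta,-q,y)$. By uniqueness $x^{\rm mid}$ is its own mirror image, so $q^{\rm mid}(0)=0$. Along the real axis all these solutions extend indefinitely as solutions of (2).

To identify $x^{\rm in}$, let $\boldsymbol\Delta$ be the difference between any real solution of (2) and a reference solution marked by tildes. Equations (2) imply the exact identity

$$
\frac d{d\tau}\left(|\boldsymbol\Delta|^2-c\tilde X\Delta_z^2\right)=\frac{c\tilde Y}h\left(2\Delta_X\Delta_z-\tilde g\Delta_z^2\right).\tag{18}
$$

For $|\tau|\gg1+|c|$, Eq. (17) gives $\tilde X=O(1/\tau)$, $\tilde Y=O(h/\tau^3)$ and $\tilde g=O(\tau)$ on the slow tails of $x^{\rm in}$ and $x^{\rm out}$. Therefore $|\boldsymbol\Delta|^2$ changes only by a factor $1+O(c/\tau)$ between $\tau$ and infinity.

It follows that $x^{\rm in}$ is the only solution with $p(-\infty)=0$, that $x^{\rm out}$ is the only one with $p(+\infty)=1$, and that $P$ exists. Applied to solutions started at $z=-1$ at a large negative time, the same estimate shows that $J=-q^{\rm in}(0)$ is continuous in the parameters. By the mirror symmetry, $P=1$ if and only if $J=0$.

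The tunneling is encoded in the *difference of two slow solutions*. Suppose that two solutions satisfy $|x|\le m\eta(\zeta)$ with $\eta$ small. By (11), the Hessian of the last term of (12) at $x=0$ has, up to $O(\varepsilon^2)$, only the mixed entry $s\psi_0\kappa^{-1/2}=\dot w/w$. So the difference obeys $\Delta\dot q=-\Delta y+b\Delta q$ and $\Delta\dot y=\Delta q-b\Delta y$, with errors $O(\varepsilon^2+\eta)|\Delta x|$. The combinations $B_\pm=\Delta x_\pm\mp\frac{ib}2\Delta x_\mp$ then satisfy

$$
\dot B_\pm=\pm iB_\pm+O(\varepsilon^2+\eta)(|B_+|+|B_-|).\tag{19}
$$

We apply this to $x^{\rm in}-x^{\rm r}$, where $x^{\rm r}=x^{\rm mid}$ in case II with $c<0$ and $x^{\rm r}=x^{\rm out}$ otherwise. Introduce $\rho=M+i(\zeta-\zeta_1)$. On the segment $\zeta=\zeta_1+iv$, $0\le v\le M-\rho_0$, both solutions are defined, $\rho=M-v$, and $\varepsilon^2+\eta\lesssim\rho^{-2}$.

For $C_\pm=e^{-v}B_\pm$, Eq. (19) says that $dC_-/dv$ and $dC_+/dv+2C_+$ are $O(\rho^{-2})(|C_+|+|C_-|)$. Reality gives $|C_+|=|C_-|$ at $v=0$. Gronwall's inequality yields

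$$
e^\rho B_-=e^MB_-(\zeta_1)\,(1+O(1/\rho)),\qquad |B_+|\lesssim(\rho^{-1}+e^{-2v})|B_-|.\tag{20}
$$

Since $m\lesssim1$ on this segment, $e^MB_-(\zeta_1)$ is bounded.

Now put $\tau_1=(1+|c|)M$. On the real interval $|\tau|\le\tau_1$, both $1/m$ and the elapsed $\zeta$ are bounded by powers of $M$, by (8). A difference of order $e^{-M}$ therefore contributes $o(1)$ to $\int\eta\,d\zeta$. By (15), (19) and a continuity argument, $e^{i\zeta}B_-$ is constant there up to a factor $1+o(1)$. Using $b(0)=0$ and $q^{\rm mid}(0)=0$, we get

$$
J=-\tfrac12B_-(0)\quad\text{if }x^{\rm r}=x^{\rm out},\qquad J=-\operatorname{Re}\left[e^{i\zeta_1}B_-(\zeta_1)(1+o(1))\right]\quad\text{if }x^{\rm r}=x^{\rm mid}.\tag{21}
$$

In every case $x^{\rm out}$ obeys (17) on $0\le\tau\le\tau_1$, up to an exponentially small term. The same argument thus applies to $x^{\rm in}-x^{\rm out}$, which equals $(\Delta q,\Delta y)=(-2J,0)$ at $\tau=0$. At $\tau_1$ we have $\kappa\to1$, so $|\boldsymbol\Delta|^2=(1+o(1))(\Delta q^2+\Delta y^2)=4J^2(1+o(1))$. Identity (18) carries this value to $\tau=+\infty$, where $|\boldsymbol\Delta|^2=4(1-P)$. This proves Eq. (5).

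It remains to find $B_-(\zeta_1)$ from the *neighbourhood of the turning point*. In the variable $\rho$, the domains of $x^{\rm in}$ and $x^{\rm r}$ exhaust the lower and upper halves of the set $\operatorname{Re}\rho+|\operatorname{Im}\rho|\ge\rho_0$. We call these halves $G_-$ and $G_+$.

Consider case II first. On compact sets of $\rho$ we have $w/w_c\to1$ and $\kappa\to0$, because $h/\ell\to0$. Since $d\kappa^{5/2}/d\xi=\frac{15}2(1-\kappa)sw^2$ and $s(w_c)=i\beta w_c$,

$$
\kappa^{5/4}\sim\frac h{cE}\left(\frac{15\rho}2\right)^{1/2},\qquad
E=\begin{cases}(h/c\beta)^{1/2},&c>0,\\ i\,(h/|c|\beta)^{1/2},&c<0.\end{cases}\tag{22}
$$

The phase for $c<0$ is fixed by $0<\arg\beta<\pi/6$ and by $0\le\arg\kappa\le\pi/2$ in $\Sigma_1$. We also have $m\asymp|E||\rho|^{1/2}$ and $\varepsilon\asymp1/|\rho|$. All terms of $R$ other than $-su^3/2$ contribute only $O(|\kappa|m^2)$ to (12). Hence

$$
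\frac{\mathcal H(Eq,Ey)}{E^2}\to-\frac{q^2+y^2}2+\frac{iqy}{10\rho}+i\left(\frac{15\rho}2\right)^{-1/2}\left(\frac{2q}{5\rho}-\frac{q^3}2\right).\tag{23}
$$

This system is a form of the first Painlevé equation and contains no parameters.

By (17) and the Arzelà-Ascoli theorem, $x^{\rm in}/E$ and $x^{\rm r}/E$ have limit points that solve it on $G_-$ and $G_+$ and are $O(|\rho|^{-3/2})$. Such solutions are unique. Indeed, the difference of two of them is bounded, so it satisfies equations of the form (16) along two rays, with a linear operator of norm $O(1/\rho_0)$.

We pass to the limit in (20) at fixed $\rho$ and then let $\rho\to\infty$. Every limit point of $e^MB_-(\zeta_1)/E$ must equal $\lim e^\rho B_-$ for the system (23). Thus there is an absolute constant $S_\infty$, the same for both signs of $c$, such that

$$
e^MB_-(\zeta_1)/E\to S_\infty\qquad\text{(case II)}.\tag{24}
$$

In case I the turning points merge with the turning point $\tau=i$ of the linear problem. We put

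$$
\tau=i-ih^{2/3}T,\qquad z=ih^{-1/3}W,\qquad w=h^{-1/3}\omega,
$$

and denote $d/dT$ by a prime. Then $Y=W'$ and $g=i-ih^{2/3}(T-2\nu W)$, while the constraint gives $X=h^{-1/3}W+h^{1/3}(1-W'^2)/(2W)+O(h)$. The second of Eqs. (2) tends to the Painlevé XXXIV equation

$$
W''=(T-2\nu W)W+\frac{W'^2-1}{2W}.\tag{25}
$$

In the same limit $T=1/(2\omega^2)+2\nu\omega$. For real $\rho$, with $k=(1-2\nu\omega^3)^{1/2}$,

$$
\rho=\operatorname{Re}\int_\omega^{\omega_c}\frac{k^3\,d\omega}{\omega^4}=\frac{2\nu}3\left[2k+\frac k{1-k^2}-\frac32\ln\left|\frac{1+k}{1-k}\right|\right],
$$

which reduces to $1/(3\omega^3)$ at $\nu=0$. The convergence extends to compact subsets of $G_\pm$ through the limiting equation $d\omega/d\rho=-\omega^4/k^3$, because (14) keeps $\omega^3=O(1/\rho)$. This equation also gives $3\rho\omega^3\to1$ at infinity. Expanding for $T\to+\infty$, we find

$$
e^{-\rho}\sim|e/\nu|^\nu\,(32T^3)^{\nu/2}\exp\left[-\tfrac13(2T)^{3/2}\right].\tag{26}
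$$

By (17), the two slow solutions have limit points that solve (25) on $G_\mp$, with $W\sim(2T)^{-1/2}$ and $W'\to0$. The function $V=(W'+1)/(2W)$ obeys $V'=T/2-V^2-\nu W$, and hence the second Painlevé equation

$$
V''=2V^3-TV+\nu+\tfrac12,\qquad V\sim(T/2)^{1/2}.\tag{27}
$$

A solution with this behaviour in a sector around $\arg T=-\pi/3$, or around $\arg T=\pi/3$, is unique. The difference of two such solutions is polynomially bounded and satisfies $f''=(2+o(1))Tf$. In the variable $(2T)^{3/2}/3$, the two-ray argument used above, with a polynomial weight, forces $f=0$. In turn $V$ determines $W$ through $W'=2VW-1$, whose homogeneous solution grows exponentially on $T>0$. As before, Eq. (20) now gives a function $S$ of $\nu$ alone such that

$$
e^MB_-(0)\to S(\nu)\qquad\text{(case I)}.\tag{28}
$$

We determine $S(\nu)$ and $S_\infty$ together by a *recurrence*. In the limit, $\Delta q=i\kappa^{1/4}\Delta W/\omega$ and $\Delta y=\kappa^{-1/4}\omega\,\Delta(W'/W)$. By (20), $B_+=O(B_-/\rho)$. Hence, as $T\to+\infty$,

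$$
\Delta W=-i(8T)^{-1/2}[S(\nu)+o(1)]e^{-\rho},\qquad \Delta V=i(T/2)^{1/2}[S(\nu)+o(1)]e^{-\rho}.\tag{29}
$$

The classical Bäcklund transform $V_1=1/W-V$ satisfies $V_1'=V_1^2-T/2+\nu W$. It solves (27) with $\nu$ replaced by $\nu-1$ and has the same asymptotics. By uniqueness, the transforms of our two solutions are the two solutions belonging to $\nu-1$. Their difference obeys

$$
\Delta V_1'=(V_1^{\rm in}+V_1^{\rm out})\Delta V_1+\nu\Delta W.
$$

Integrating from $+\infty$, we obtain $\Delta V_1=i(8T)^{-1}[\nu S(\nu)+o(1)]e^{-\rho}$. We compare this with (29) at $\nu-1$, using (26). For $Q(\nu)=|e/\nu|^\nu S(\nu)$ the result is

$$
Q(\nu-1)=\nu\,Q(\nu)\qquad\text{for all real }\nu.\tag{30}
$$

Thus $\Gamma(1+\nu)Q(\nu)$ has period one on $\nu>-1$.

Take any sequence $\nu_n\to+\infty$. Choose $\lambda_n$ so large that $c_n\to0$ and the error in (28) is below $1/\nu_n$. This is a sequence of type II, with $E\sim(2\nu_n)^{-1/2}$ and the same $B_-(0)=-2J$. Equation (24) therefore gives $\sqrt{2\nu}\,S(\nu)\to S_\infty$. By Stirling's formula the periodic function tends to $\sqrt\pi\,S_\infty$, and so it is constant.

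The constant is fixed by the linear problem. At $c=0$, Eq. (18) makes $|\boldsymbol\Delta|$ exactly constant, so $J^2=1-P=e^{-\pi\lambda}=e^{-2M}$ by [1]. Continuity from $\lambda=0$ shows that $J>0$, and hence $S(0)=-2$. Extending to $\nu\le-1$ by (30), we find

$$
S(\nu)=-2\Phi(\nu),\qquad S_\infty=-2/\sqrt\pi.\tag{31}
$$

We can now collect the results. In case I, Eq. (10) gives $K\to1$ and $N-\nu\to0$, so (21), (28) and (31) are Eq. (6). In case II, Eqs. (21), (22) and (24) give

$$
J=\frac{|E|e^{-M}}{\sqrt\pi}\times\begin{cases}1+o(1),&c>0,\\ 2\sin\pi|N|+o(1),&c<0.\end{cases}
$$

Here $|N|\to\infty$ by (8), and $K/|N|\sim2|E|^2$. Stirling's and the reflection formulas give $\Phi(N)\sim(2\pi N)^{-1/2}$ for $N\to+\infty$, and $\Phi(N)=(2/\pi|N|)^{1/2}[\sin\pi|N|+o(1)]$ for $N\to-\infty$. This is again Eq. (6), and the proof is complete.

The formula distinguishes three interaction regimes. For *weak interaction*, with $\nu=\Lambda\sqrt\lambda/2$ bounded and $\lambda\to\infty$, Eq. (10) reduces it to

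$$
1-P=e^{-\pi\lambda}\left(\frac{32\lambda}{e^2}\right)^{2\nu}\left[\frac1{\Gamma(1+\nu)^2}+o(1)\right].\tag{32}
$$

The linear law thus fails already at $\Lambda\sim1/(\sqrt\lambda\ln\lambda)$, far below the critical value $2\sqrt\lambda$. Moreover, $J$ is continuous and changes sign near each zero of $1/\Gamma(1+\nu)$. For every fixed $n=1,2,\dots$ and all large $\lambda$, the transfer is therefore exactly complete, $P=1$, at some interaction strength

$$
\Lambda=-\frac{2n+o(1)}{\sqrt\lambda}.\tag{33}
$$

For *positive interaction* with $\nu\to\infty$ and $c\le c_0$,

$$
1-P\sim\frac{e^{-4\lambda D}}{2\pi\lambda c\sqrt{1-c^{2/3}}}.\tag{34}
$$

The substitution $w^2=1+x^2$ in (3) shows that the exponent is the one found in [4]. The prefactor has the form obtained in [7], but with $1/(2\pi)$ in place of $\pi/12$. The exponent of [7] also differs, since that treatment omits the action of the excitation on the mean field. The gamma function in (6) removes the divergence of (34) at $c=0$.

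For *negative interaction* with $\nu\to-\infty$,

$$
1-P=\frac{2e^{-4\lambda D}}{\pi\lambda|c\beta|}\left[\sin^2\left(2\lambda A+\tfrac12\arg\beta\right)+o(1)\right].\tag{35}
$$

Since $\lambda_0$ is arbitrary, this holds in particular for any fixed $\lambda>0$, however small, as $\Lambda\to-\infty$. It describes the damped oscillations reported in [5]. In this limit Eq. (3) gives $A\sim A_\infty|c|^{3/2}$ and $D\sim D_\infty|c|^{2/3}$, with

$$
A_\infty=\int_0^{\pi/2}\cos^{3/2}\varphi\,d\varphi,\qquad
D_\infty=\operatorname{Im}\int_1^{e^{i\pi/3}}\frac{(1+\omega^3)^{3/2}}{\omega^3}\,d\omega=\frac{\sqrt3\,\Gamma(1/3)\Gamma(5/2)}{4\,\Gamma(11/6)}.
$$

The envelope of $1-P$ therefore decays as $\exp[-(4D_\infty+o(1))(\lambda|\Lambda|/2)^{2/3}]$. The sign changes of $J$ show that, for every sufficiently large integer $n$, $P=1$ exactly at some $\Lambda_n<0$ with

$$
2\lambda A+\tfrac12\arg\beta=\pi n+o(1),\qquad |\Lambda_n|\sim\left(\frac{\sqrt2\,\pi n}{A_\infty}\right)^{2/3}\lambda^{-1/6}.\tag{36}
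$$

By (35), every sufficiently negative point of complete transfer obeys this quantization rule. By contrast, the quintic equation of [5] excludes $P=1$ at finite $\Lambda$ and approaches unity only as $\Lambda^{-2}$.

Equations (5) and (6) are asymptotic, and our argument gives no explicit rate for their errors. They do not cover the critical and supercritical interactions $c\ge1$. Nor do they cover parameters for which $\lambda D$ is of order one, such as the abrupt jump of $P$ at small $\lambda$ that precedes the oscillations. For those parameters we do not improve on the fit of [5].
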